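# Torus fixed loci of Kronecker moduli spaces are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which varieties occur as torus fixed point components of Kronecker moduli spaces with at least four arrows and coprime dimension vector. They are exactly the fine moduli spaces of acyclic quivers, and each of them occurs in almost every Kronecker moduli space. As a consequence, the cell decomposition problem for all quivers is equivalent to its equivariant version for a single Kronecker quiver with at least three arrows.

## 1. Introduction

This paper is about the varieties that torus localization produces. Weist [Wei13] proved that the fixed point components of a quiver moduli space are moduli spaces of a covering quiver. Brecan and Franzen [BF23] extended this to quotients of vector spaces by reductive groups acting freely on the stable locus. An important motivation is the question whether fine quiver moduli spaces have cell decompositions; see [Rei08, KW19, BF22].

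The basic examples are the Kronecker moduli spaces $K_m(a,b)$. They parametrize stable $m$-tuples of linear maps $\mathbb C^a\to\mathbb C^b$, where $a$ and $b$ are coprime, and $\mathcal T=(\mathbb C^\times)^m$ acts by rescaling the maps. Answering a question of Drézet, Weist [Wei13] determined when the fixed locus is finite. In general, its components look special: their quivers are bipartite of valence at most $m$, and their stability parameter takes only two values. We show that this does not restrict the varieties at all.

Call $(a,b)$ *$C$-generic* if $|sb-ra|>C$ for all integers $r,s$ with $1\le s\le C$.

**Theorem** (Theorem 6.1). *Let $X$ be a fine moduli space of an acyclic quiver. There is a constant $C$ with the following property. For all $m\ge4$ and all coprime $C$-generic $(a,b)$ with $a\le b\le(m-2)a$, at least $2^{a/C}$ components of $K_m(a,b)^{\mathcal T}$ are isomorphic to $X$.*

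By duality and reflection functors, every Kronecker moduli space of positive dimension has a presentation with $a\le b\le ma/2$. For $m\ge 4$, this lies in the above range. For fixed $m$, the pairs in this range that are not $C$-generic lie on finitely many lines. So $X$ occurs for a set of coprime pairs of relative density one.

For $m=3$, we prove that all fine moduli spaces of tree quivers occur. This has two applications. First, these spaces all occur as fixed point components of moduli spaces of sheaves on $\mathbb P^2$ (Corollary 8.1). The second application is the following.

**Theorem** (Theorem 7.3). *Fix $m\ge3$. All fine moduli spaces of acyclic quivers have cell decompositions if and only if all $K_m(a,b)$ have cell decompositions into linear representations of $\mathcal T$.*

We do not settle whether such decompositions exist. The theorem shows that, for the localization method, the Kronecker case is as hard as the general one.

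The proof replaces each vertex of a given quiver by a long tree inside the covering quiver. The lengths of these trees, multiplied by $b$ and reduced modulo $a$, encode the stability parameter of $X$. Two ingredients have precedents. Domokos [Dom11] splits a vertex by an arrow of large weight, in order to embed a quiver moduli space openly into a bipartite one. Stable trees governed by the arithmetic of $b/a$ were constructed by Weist [Wei10, Wei13]. The new point is that an arbitrary quiver with an arbitrary stability can be realized with $m$, $a$, $b$ and the Kronecker stability all prescribed. The statement is in the spirit of Murphy's law [Vak06], which was proved for certain moduli of torus-equivariant sheaves in [Pay08, Sch23]. Those results concern singularity types, whereas ours concerns isomorphism types of smooth projective varieties.

Section 2 fixes notation. Sections 3, 4 and 5 contain the representation-theoretic, combinatorial and arithmetic parts of the construction, and Section 6 combines them. Sections 7 and 8 give the applications.

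## 2. Setup

The ground field is $\mathbb C$. For a quiver $Q$ and a dimension vector $d$, let $R(Q,d)$ be the space of representations and let $G_d=\prod_v\mathrm{GL}_{d_v}$.

Let $\theta$ be an integral linear form with $\theta(d)=0$. A representation $M\in R(Q,d)$ is *$\theta$-stable* if $\theta(U):=\theta(\underline{\dim}\,U)>0$ for all subrepresentations $0\ne U\ne M$. The stable locus is open and has a quasi-projective geometric quotient $M^\theta(Q,d)$ [Kin94]. This quotient is irreducible if it is non-empty.

**Definition 2.1.** A *fine quiver moduli space* is a non-empty variety $M^\theta(Q,d)$, where $Q$ is a finite quiver without oriented cycles and $\theta(e)\neq0$ for all $0\le e\le d$ other than $0$ and $d$.

Such a variety is smooth and projective, and the $d_v$ have greatest common divisor $1$. We always discard the vertices with $d_v=0$. Then $Q$ is connected.

The torus $(\mathbb C^\times)^{Q_1}$ acts on $M^\theta(Q,d)$ by rescaling the arrows. The covering quiver $\hat Q$ has vertex set $Q_0\times\mathbb Z^{Q_1}$. It has an arrow $(s(\alpha),\chi)\to(t(\alpha),\chi+\chi_\alpha)$ for each $\alpha\in Q_1$ and each $\chi$, where $(\chi_\alpha)$ is the standard basis. Put $\hat\theta_{v,\chi}=\theta_v$.

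**Theorem 2.2** ([Wei13, Theorem 3.8]; see also [BF23, Section 8]). *The connected components of the fixed locus are the non-empty spaces $M^{\hat\theta}(\hat Q,\beta)$. Here $\beta$ runs, up to translation, through the dimension vectors with $\sum_\chi\beta_{v,\chi}=d_v$ for all $v$.*

For the $m$-Kronecker quiver, each connected component of $\hat Q$ is isomorphic to the following quiver $\mathbb D_m$. Its sources and its sinks form two copies of $\mathbb Z^{m-1}$. Let $E_0=0$ and let $E_1,\dots,E_{m-1}$ be the standard basis. There is one arrow from the source $x$ to each sink $x+E_i$. For $K_m(a,b)$, the form $\hat\theta$ has value $-b$ at every source and $a$ at every sink.

In Sections 3 to 6 we fix a fine quiver moduli space $X=M^\theta(Q,d)$ and put $D=\sum_vd_v$.

## 3. Contraction of trees

Let $\Gamma$ be a finite quiver consisting of disjoint trees $\Gamma_v$, for $v\in Q_0$, together with one *contact arrow* from $\Gamma_v$ to $\Gamma_w$ for each arrow $v\to w$ of $Q$. Let $\beta$ be the dimension vector equal to $d_v$ on $\Gamma_v$.

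Choose a root $r_v$ in each $\Gamma_v$. The *core* of $\Gamma_v$ is the smallest subtree that contains $r_v$ and all endpoints of contact arrows in $\Gamma_v$. Given integers $\tau_v$, and an integer $c_\epsilon$ for each arrow $\epsilon$ of the trees, define

$$\eta(u)=\sum_\epsilon c_\epsilon\,(u_{t(\epsilon)}-u_{s(\epsilon)})+\sum_v\tau_v\,u_{r_v}.\tag{3.1}$$

**Proposition 3.1.** *Assume the following.*

1. *We have $\tau(d)=0$, and $\tau(e)>0$ for every $0\le e\le d$ with $\theta(e)>0$.*
2. *All $c_\epsilon$ are positive.*
3. *If $\epsilon$ lies in a core, then $c_\epsilon>\sum_v|\tau_v|d_v$.*

*Then $M^\eta(\Gamma,\beta)\cong X$.*

*Proof.* Note that $\eta(\beta)=\tau(d)=0$. For $M\in R(Q,d)$, let $\iota(M)$ be the representation of $\Gamma$ with the maps of $M$ on the contact arrows and identities on the trees.

Suppose that $M$ is $\theta$-stable. We show that $\iota(M)$ is $\eta$-stable. Let $U$ be a subrepresentation with $\eta(U)\le0$. The maps on the trees are injective, so every term in the first sum of (3.1) is non-negative. The second sum is at least $-\sum_v|\tau_v|d_v$. By (3), the subspaces of $U$ are therefore constant along each core.

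They thus define a subrepresentation $U'\subseteq M$, and the second sum equals $\tau(U')$. By (1), this number is non-negative and vanishes only if $U'$ is $0$ or $M$. Hence both sums vanish. By (2), $U$ is constant along each tree, so $U$ is $0$ or $\iota(M)$.

Now let $R^\circ\subseteq R(\Gamma,\beta)$ be the open set on which all maps of the trees are invertible. Let $G'\subseteq G_\beta$ be the product of the factors at the vertices other than the roots. Since the $\Gamma_v$ are trees, the map

$$G'\times R(Q,d)\longrightarrow R^\circ,\qquad(g,M)\longmapsto g\cdot\iota(M)$$

is an isomorphism. The resulting projection $R^\circ\to R(Q,d)$ is equivariant for $G_\beta\to G_\beta/G'=G_d$. The preimage of the $\theta$-stable locus is thus an invariant open set of $\eta$-stable representations, with geometric quotient $X$.

So $X$ is a non-empty open subvariety of $M^\eta(\Gamma,\beta)$. It is also closed, because it is projective. As $M^\eta(\Gamma,\beta)$ is irreducible, the two are equal. ∎

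## 4. Layouts in the covering quiver

**Definition 4.1.** Let $\Lambda$ be a full subquiver of $\mathbb D_m$ which consists of

- disjoint two-sided infinite unoriented paths $P_v$, for $v\in Q_0$, and
- one contact arrow from $P_v$ to $P_w$ for each arrow $v\to w$ of $Q$.

A *free neighbor* of a source $x\in\Lambda$ is a sink adjacent to $x$ and to no other source of $\Lambda$. We call $\Lambda$ a *layout* of $Q$ if every source in it has at least $m-3$ free neighbors, and all but finitely many have $m-2$.

Free neighbors lie outside $\Lambda$, since every sink of $\Lambda$ has two neighbors on its path.

Call two distinct sources *linked* if they have a common neighbor. This happens exactly when their difference is $E_i-E_j$ for some $i\ne j$, and the common neighbor is then unique.

We will specify each $P_v$ by its sequence of sources, in which consecutive terms are linked. Let $S$ be the union of these disjoint sequences. We obtain a full subquiver of the required shape under the following condition.

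> $(*)$ The sinks with more than two neighbors in $S$ correspond bijectively to the arrows of $Q$. The sink belonging to $v\to w$ has exactly three such neighbors: two consecutive sources of $P_w$ and one source of $P_v$.

Indeed, no sink then joins two different consecutive pairs, so the paths are disjoint and do not meet themselves. The only further arrows between their vertices are the contact arrows.

**Proposition 4.2.** *The quiver $Q$ has a layout in $\mathbb D_m$ for every $m\ge4$. Its sources can be chosen in $\mathbb Z^3\subseteq\mathbb Z^{m-1}$, independently of $m$.*

*Proof.* We call the third coordinate the height. Linked points differ by at most one in each coordinate.

Number the vertices of $Q$ so that $v<w$ for each arrow $v\to w$. Assign distinct multiples $k_\alpha$ of $4$ to the arrows. To define a set $S_v$, start with the line $\{(0,4v,k)\mid k\in\mathbb Z\}$. For each arrow $\alpha\colon v\to w$, put $k=k_\alpha$ and replace the part of this line between the heights $k$ and $k+2$ by a detour. The detour consists of the lattice points on the polygonal path with successive corners

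$$\begin{gathered}(0,4v,k),\quad(-2,4v,k),\quad(-2,4w-2,k),\quad(-1,4w-2,k),\quad x_\alpha:=(-1,4w,k),\\(-2,4w+1,k),\quad(-2,4w+1,k+2),\quad(-2,4v,k+2),\quad(0,4v,k+2).\end{gathered}$$

Consecutive points of $S_v$ are linked.

We determine the links between different sets $S_v$. Points on different lines are not linked. Points on different detours are not linked either, because their heights differ by at least two. On the detour of $\alpha\colon v\to w$, only $(-1,4w-1,k)$ and $x_\alpha$ come within distance one of a line other than that of $v$.

The first of these differs from the points on the line of $w$ by vectors $(-1,-1,*)$, so it is linked to none of them. The point $x_\alpha$ is linked exactly to

$$x'_\alpha=(0,4w,k-1)\quad\text{and}\quad x''_\alpha=(0,4w,k)$$

on that line. These three sources have the common neighbor $(0,4w,k)$.

Choose $K>|k_\alpha|+3$ for all $\alpha$. In $S_v$, take a shortest sequence of successively linked points from $(0,4v,-K)$ to $(0,4v,K)$, and extend it by the two vertical rays. This defines $P_v$. By minimality, only consecutive terms of $P_v$ are linked.

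No point of $S_v$ before $x_\alpha$ is linked to a point after it: two such points differ by at least two in the second or the third coordinate. Hence $x_\alpha\in P_v$. The points $x'_\alpha$ and $x''_\alpha$ are the only points of $S_w$ at their respective heights. So they lie on $P_w$, and they are consecutive because they are linked.

The sets $\{x_\alpha,x'_\alpha,x''_\alpha\}$ are therefore the only triples of pairwise linked sources in $S$. This proves $(*)$. Finally, $x_\alpha$ shares three of its $m$ neighbors with other sources in $S$, and every other source shares two. ∎

**Remark 4.3.** Above the height $K+1$, each step $E_3$ of a path $P_v$ may be replaced by $E_3-E_1$, independently of the other steps. The second coordinate remains $4v$, and the height still grows by one at each step. So no new links arise, and the result is again a layout.

**Proposition 4.4.** *If the underlying graph of $Q$ is a tree, then $Q$ has a layout in $\mathbb D_3$.*

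*Proof.* Choose a root of $Q$, and let $h_v$ be four times the distance from $v$ to it. Choose intervals $[L_v,R_v]$ whose endpoints are distinct multiples of $20$. We require that the interval of a vertex contains those of its children, and that siblings have disjoint intervals.

Start with the paths in $\mathbb Z^2$ that come down vertically to $(L_v,h_v)$, run horizontally to $(R_v,h_v)$, and go up vertically. They have distance at least four from each other.

For each child $w$ of a vertex $v$, we make one modification. Use coordinates with origin $(R_w,h_w)$, so that $P_v$ runs horizontally at level $-4$.

- If the arrow is $v\to w$, replace the segment of $P_v$ from $(-2,-4)$ to $(1,-4)$ by the polygonal path through $(-2,-1)$.
- If the arrow is $w\to v$, replace the segment of $P_v$ from $(4,-4)$ to $(8,-4)$ by the polygonal path through $(4,0)$. Also replace the segment of $P_w$ from $(0,0)$ to $(0,3)$ by the polygonal path through $(3,0)$.

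Different modifications take place in vertical strips at distance at least ten from each other.

A sink $y$ has three neighbors in $S$ exactly when the points $y$, $y-E_1$ and $y-E_2$ lie in $S$. This does not happen on the unmodified paths. In a modified strip, the points $y\in S$ with $y-E_2\in S$ lie on vertical segments, except for $(-2,0)$ in the first case and $(2,1)$ in the second. Among all these points, $y-E_1\in S$ holds only for $y=(-2,0)$ in the first case and for $y=(4,0)$ in the second.

In the first case the three neighbors are $(-3,0),(-2,0)\in P_w$ and $(-2,-1)\in P_v$. In the second they are $(4,-1),(4,0)\in P_v$ and $(3,0)\in P_w$. So $(*)$ holds. Every source sufficiently high on a vertical ray has one free neighbor. ∎

## 5. Tails and their lengths

Let $a\le b$ be coprime positive integers. Let $\varphi(j)\in\{0,\dots,a-1\}$ be the residue of $jb$ modulo $a$, and put

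$$\ell_j=\Big\lfloor\frac{\varphi(j-1)+b}{a}\Big\rfloor-1.$$

Then $0\le\ell_j\le\lceil b/a\rceil-1$.

For $0<p<a$, the *tail of length $p$* is the tree

$$y_0\leftarrow x_1\to y_1\leftarrow x_2\to\cdots\leftarrow x_p\to y_p$$

with $\ell_j$ further sinks, called leaves, attached to each $x_j$. We give the arrow $x_j\to y_{j-1}$ the weight $a-\varphi(j-1)$, the arrow $x_j\to y_j$ the weight $\varphi(j)$, and each arrow to a leaf the weight $a$.

**Lemma 5.1.** *All weights are positive. They add up to $b$ at each source, to $a$ at each sink other than $y_p$, and to $\varphi(p)$ at $y_p$.*

*Proof.* Coprimality gives $\varphi(j)>0$ for $0<j<a$. The claim for sources is the identity $\varphi(j-1)+b=(\ell_j+1)a+\varphi(j)$. The claim for sinks is immediate, using $\varphi(0)=0$. ∎

We will need to control $p$ and $\varphi(p)$ simultaneously. Equip $(\mathbb R/\mathbb Z)^2$ with the maximum distance, and consider the subgroup

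$$H_{a,b}=\{(p/a,\ pb/a)\mid p\in\mathbb Z\}.$$

Observe that a $C$-generic pair, with $C\geq 1$, satisfies $a>2C$.

**Lemma 5.2.** *For each $\delta>0$ there is a constant $C$ with the following property. Let $(a,b)$ be $C$-generic, and let $z_v,z'_v\in(\mathbb R/\mathbb Z)^2$ satisfy $\sum_vd_v(z_v+z'_v)=0$. Then there are $g_v,g'_v\in H_{a,b}$ within distance $\delta$ of $z_v,z'_v$ such that $\sum_vd_v(g_v+g'_v)=0$.*

*Proof.* Choose integers $n_v$ with $\sum_vn_vd_v=1$, and put $\delta_0=\delta/(1+2D\max_v|n_v|)$. By the Stone–Weierstrass theorem, there is a real trigonometric polynomial $f$ which has positive integral and is negative outside the $\delta_0$-ball around $0$. Let $C\ge1$ bound the absolute values of its frequencies.

The character with frequency $(k,s)$ is trivial on $H_{a,b}$ exactly when $a$ divides $k+sb$. If $|k|,|s|\le C$, genericity forces $s=0$, and then $k=0$. So for every $z$, the average of $f(g-z)$ over $g\in H_{a,b}$ equals the integral of $f$. Hence every point lies within $\delta_0$ of $H_{a,b}$.

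Choose $g_v,g''_v\in H_{a,b}$ within $\delta_0$ of $z_v,z'_v$. The element $e=\sum_vd_v(g_v+g''_v)$ of $H_{a,b}$ lies within $2D\delta_0$ of $0$. Now take $g'_v=g''_v-n_ve$. ∎

## 6. Construction of the fixed point components

**Theorem 6.1.** *Let $X=M^\theta(Q,d)$ be a fine quiver moduli space. There are constants $C$ and $\gamma>0$ such that the following holds for all coprime $C$-generic pairs $(a,b)$.*

1. *If $m\ge4$ and $a\le b\le(m-2)a$, then at least $2^{a/C}$ connected components of $K_m(a,b)^{\mathcal T}$ are isomorphic to $X$.*
2. *If $Q$ is a tree and $a\le b\le(1+\gamma)a$, then $X$ is isomorphic to a connected component of $K_3(a,b)^{\mathcal T}$.*

*Proof.* We treat the two cases together. At the end, one takes the larger of the two constants $C$.

*Step 1: the constants.* Fix the layout from Proposition 4.2 or 4.4. Choose on each $P_v$ a sink $r_v$ and a direction, and choose $N\ge1$. We require that the first $2N$ vertices after $r_v$ in this direction include

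- all endpoints of contact arrows on $P_v$, and
- all sources on $P_v$ with fewer than $m-2$ free neighbors.

In case (1), we take the sink between the sources at heights $K$ and $K+1$, and the downward direction.

Put $\kappa=1/(2N+2)$ and $\gamma=1/(4N)$. Choose $\varepsilon,\delta>0$ with

$$\varepsilon\le\kappa/4,\qquad\varepsilon\sum_v|\theta_v|d_v\le\kappa/4,\qquad2D\delta<\varepsilon.$$

Take $C\ge8DN$ as in Lemma 5.2. These choices do not depend on $(a,b)$, and in case (1) they do not depend on $m$.

*Step 2: the lengths.* Choose $\xi\in[0,1)$ such that $\xi-ib/a$ has distance at least $\kappa$ from $\mathbb Z$ for all $0\le i\le N$. In case (1), take the midpoint of a longest arc between the points $ib/a$ of $\mathbb R/\mathbb Z$. In case (2), take $\xi=1/2$, which works because $N(b-a)/a\le1/4$. In both cases $\kappa\le\xi\le1-\kappa$.

Apply Lemma 5.2 to

$$z_v=\Big(\frac1{2D},\ \xi\Big),\qquad z'_v=\Big(\frac1{2D},\ 1-\xi-\varepsilon\theta_v\Big).$$

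Its hypothesis holds because $\theta(d)=0$. All the displayed coordinates lie in the interval $(\delta,1-\delta)$. So we obtain integers $0<p_v,p'_v<a$ such that

$$\Big(\frac{p_v}a,\frac{\varphi(p_v)}a\Big)\quad\text{and}\quad\Big(\frac{p'_v}a,\frac{\varphi(p'_v)}a\Big)$$

lie within $\delta$ of $z_v$ and $z'_v$ as points of $\mathbb R^2$. In particular, $p_v,p'_v\ge a/(4D)>N$.

The sum $\sum_vd_v(p_v+p'_v)$ is divisible by $a$ and differs from $a$ by at most $2D\delta a<a$. Hence

$$\sum_vd_v(p_v+p'_v)=a.\tag{6.1}$$

*Step 3: the quiver.* Let $\Gamma_v$ be obtained from the tails of lengths $p_v$ and $p'_v$ by identifying their last sinks. Place this common sink at $r_v$. Lay the first tail along $P_v$ in the chosen direction, and the second in the opposite direction. Place the leaves at free neighbors.

We check that there are enough free neighbors. In case (1), we have $\ell_j\le m-3$ for all $j$. In case (2), we have $\ell_j\le1$ for all $j$, and

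$$\tfrac14-\delta\le\varphi(p_v-i)/a\le\tfrac12+\delta\qquad(0\le i\le N).$$

As $b\le5a/4$, this gives $\ell_j=0$ for $p_v-N<j\le p_v$. All the other sources have a free neighbor by the choice of $N$.

Let $\Gamma$ be the union of the $\Gamma_v$ and the contact arrows. The layout is full and the leaves are free neighbors, so $\Gamma$ is a full subquiver of $\mathbb D_m$. Let $\beta$ equal $d_v$ on $\Gamma_v$ and $0$ outside $\Gamma$.

*Step 4: the stability.* Let $c_\epsilon$ be the weights from Section 5, and put

$$\tau_v=a-\varphi(p_v)-\varphi(p'_v).$$

By Lemma 5.1, the form $\eta$ in (3.1) has value $-b$ at every source and $a$ at every sink. So it is the restriction of $\hat\theta$ to $\Gamma$.

We verify the hypotheses of Proposition 3.1. Step 2 gives $|\tau_v/a-\varepsilon\theta_v|\le2\delta$, and therefore

$$|\tau(e)/a-\varepsilon\theta(e)|\le2D\delta<\varepsilon\qquad(0\le e\le d).$$

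Thus $\theta(e)\ge1$ implies $\tau(e)>0$, and we have $|\tau(d)|<a$. On the other hand, (6.1) gives

$$\tau(d)\equiv-b\sum_vd_v(p_v+p'_v)\equiv0\pmod a.$$

So $\tau(d)=0$, which proves hypothesis (1). Hypothesis (2) is part of Lemma 5.1.

Each arrow in the core of $\Gamma_v$ has weight $\varphi(p_v-i)$ or $a-\varphi(p_v-i)$ for some $0\le i\le N$. Modulo $\mathbb Z$, the number $\varphi(p_v-i)/a$ lies within $\delta$ of $\xi-ib/a$. These weights are therefore at least $(\kappa-\delta)a>\kappa a/2$. Hypothesis (3) follows, since

$$\sum_v|\tau_v|d_v\le(\kappa/4+2D\delta)a<\kappa a/2.$$

We conclude that $M^{\hat\theta}(\mathbb D_m,\beta)\cong X$. By (6.1), the values of $\beta$ at the sources add up to $a$. As $\hat\theta(\beta)=\tau(d)=0$, its values at the sinks add up to $b$. By Theorem 2.2, $\beta$ defines a component of $K_m(a,b)^{\mathcal T}$ isomorphic to $X$.

*Step 5: the number of components in case (1).* Fix $v$. Remark 4.3 gives $2^{p'_v-1}$ different placements of the sources of the second tail of $\Gamma_v$, and the above argument applies to each of them. The resulting supports have the same finite set of sources of least height. So no two of them are translates of each other. Finally, $p'_v-1\ge a/(4D)-1\ge a/C$. ∎

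For fixed $m$, the pairs with $a\le b\le ma$ that are not $C$-generic lie on finitely many lines. Only $O(R)$ of them have $a\le R$. By contrast, the number of coprime pairs with $a\le R$ in either range of the theorem grows like a positive multiple of $R^2$. In particular, both statements apply to infinitely many pairs.

**Corollary 6.2.** *For each $m\ge4$, the varieties that occur as components of $K_m(a,b)^{\mathcal T}$ with $a,b$ coprime are exactly the fine quiver moduli spaces.*

*Proof.* Combine Theorems 2.2 and 6.1. The condition in Definition 2.1 passes from $(d,\theta)$ to $(\beta,\hat\theta)$, because a proper non-zero subvector of $\beta$ covers a proper non-zero subvector of $d$. ∎

## 7. Application: Cell decompositions

A *cell decomposition* of a variety $Y$ is a chain of closed subsets $\emptyset=Y_0\subset\dots\subset Y_n=Y$ such that each $Y_i\setminus Y_{i-1}$ is an affine space. Suppose that a torus $\mathcal T$ acts on $Y$. We call the decomposition *linear* if each cell is invariant and equivariantly isomorphic to a representation of $\mathcal T$.

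The next two lemmas are standard in substance. For the second, compare the iterated localization in [Wei13, Section 3].

**Lemma 7.1.** *A smooth projective $\mathcal T$-variety $Y$ has a linear cell decomposition if and only if every component of $Y^{\mathcal T}$ has a cell decomposition.*

*Proof.* The fixed locus of a linear cell is a linear subspace. It is connected, so it lies in a single component of $Y^{\mathcal T}$. This proves one implication.

For the other, choose a one-parameter subgroup with fixed locus $Y^{\mathcal T}$. By [BB73, BB76], the attracting set of each component $F$ is a Zariski locally trivial fibration over $F$ in affine spaces. Moreover, these sets can be ordered so that all initial unions are closed. It suffices to show that the preimage of a cell $Z\subseteq F$ is a representation of $\mathcal T$.

This preimage is a smooth irreducible affine $\mathcal T$-variety $\operatorname{Spec}A$. The one-parameter subgroup gives a non-negative grading on $A$ in which $A_0=\mathbb C[Z]$ and $I=A_{>0}$ is the ideal of $Z$. The $\mathcal T$-weight spaces of $I/I^2$ are projective over $A_0$, hence free by the Quillen–Suslin theorem.

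Lift bases of them to weight vectors in $I$. By induction on the degree, these generate $A$ over $A_0$. Their number is $\dim A-\dim Z$, so they are algebraically independent over $A_0$. Together with coordinates on $Z$, they give the required isomorphism. ∎

**Lemma 7.2.** *If all fine moduli spaces of tree quivers have cell decompositions, then all fine quiver moduli spaces do.*

*Proof.* We use induction on $\sum_v(d_v-1)$. By Lemma 7.1, it suffices to treat each fixed point component $M^{\hat\theta}(\hat Q,\beta)$. This is a fine quiver moduli space.

If the support of $\beta$ has more vertices than $Q$, the induction hypothesis applies. Otherwise the support maps injectively to $Q$, on vertices and on arrows. Along an unoriented cycle in the support, the coordinate in $\mathbb Z^{Q_1}$ would then change by a non-empty signed sum of distinct basis vectors, which is impossible. The support is connected, so it is a tree. ∎

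**Theorem 7.3.** *Fix $m\ge3$. The following are equivalent.*

1. *Every fine quiver moduli space has a cell decomposition.*
2. *Every $K_m(a,b)$ with $a,b$ coprime has a linear cell decomposition.*

*For $m\ge4$, they are also equivalent to the following.*

3. *The coprime pairs with $a\le b\le(m-2)a$ for which $K_m(a,b)$ has a linear cell decomposition do not lie on finitely many lines.*

*Proof.* By Theorem 2.2 and Lemma 7.1, (1) implies (2). If (2) holds, Theorem 6.1 and Lemma 7.1 give cell decompositions for all fine moduli spaces of tree quivers. Lemma 7.2 then gives (1).

Let $m\ge4$. Clearly (2) implies (3). If (3) holds, then for every $C$ one of the pairs in (3) is $C$-generic. Theorem 6.1 and Lemma 7.1 now give (1). ∎

## 8. Application: Sheaves on the projective plane

Let $a',b'$ be coprime with $2\le b'/a'<(3+\sqrt5)/2$. A triple of maps $\mathbb C^{a'}\to\mathbb C^{b'}$ is the same as a map $\mathcal O(-2)^{a'}\to\mathcal O(-1)^{b'}$ on $\mathbb P^2$. By Drézet's theorem on moduli spaces of height zero [Dre87], taking the cokernel identifies $K_3(a',b')$ with the moduli space of semistable sheaves of Chern character

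$$b'\operatorname{ch}\mathcal O(-1)-a'\operatorname{ch}\mathcal O(-2).$$

Rescaling the three maps corresponds to rescaling the coordinates of $\mathbb P^2$.

**Corollary 8.1.** *Every fine moduli space of a tree quiver is a connected component of the torus fixed locus of a smooth projective moduli space of sheaves on $\mathbb P^2$. If all smooth projective moduli spaces of semistable sheaves on $\mathbb P^2$ have linear cell decompositions, then all fine quiver moduli spaces have cell decompositions.*

*Proof.* Choose $(a,b)$ as in Theorem 6.1(2), where $\gamma\le1/4$. The reflection functor at the source gives an isomorphism $K_3(a,b)\cong K_3(b,3b-a)$, which intertwines the actions of $t\in\mathcal T$ and $t^{-1}$. Since $2\le(3b-a)/b\le11/5$, Drézet's theorem applies. This proves the first statement. The second follows from Lemmas 7.1 and 7.2. ∎
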